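\documentclass[11pt]{amsart}
\usepackage{amssymb}
\usepackage[margin=1.1in]{geometry}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[thm]{Definition}
\newtheorem{example}[thm]{Example}
\newtheorem{remark}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\A}{\mathbb{A}}
\newcommand{\I}{\mathbb{I}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\Gm}{\mathbb{G}_m}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\ud}{\bar{\mathfrak{d}}}
\newcommand{\tG}{\widetilde{G}}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\Spl}{Spl}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator*{\lcm}{lcm}

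\begin{document}

\title[Almost strong approximation: a criterion and optimal bounds]{A criterion and optimal bounds for almost strong approximation in reductive groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $G$ be a connected reductive group over a global field $K$, and let $S$ be a set of valuations of positive upper Dirichlet density, which need not contain the archimedean ones. We prove that $G$ has almost strong approximation with respect to $S$, and keeps it when any set of density zero is deleted, if and only if $\pi_1(G)$ is generated by the vectors fixed by the Frobenius elements that occur in $S$ with positive upper density. For generalized arithmetic progressions this is a necessary and sufficient condition, and we compute the quotient of the adelic group by the closure of $G(K)$. We also find the best possible bounds for the order of this quotient in the setting of the theorem of Rapinchuk and Tralle. In particular we determine the optimal constant that they asked for.
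\end{abstract}

\maketitle

\section{Introduction}

In this paper we decide for which sets of valuations of positive density a reductive group has almost strong approximation, and we give sharp bounds for the failure of strong approximation.

Let $G$ be a connected reductive group over a global field $K$, and let $S$ be a subset of the set $V^K$ of valuations of $K$. Write $\A_{K,S}$ for the adele ring with the components in $S$ deleted, and $\overline{G(K)}^{(S)}$ for the closure of $G(K)$ in $G(\A_{K,S})$. Following Rapinchuk and Tralle \cite{RT}, we say that $G$ has \emph{almost strong approximation} with respect to $S$ if this closure has finite index. For infinite $S$ the closure is a normal subgroup with abelian quotient (Proposition \ref{P:red}), and we put
$$
Q_S(G) = G(\A_{K,S})/\overline{G(K)}^{(S)}.
$$

The subject began with work of Prasad and Rapinchuk on tori, see \cite[\S 5]{PrRa}. The main result of \cite{RT} (Theorem 1.3 there) concerns a number field $K$ and a set $S$ containing all archimedean valuations. Let $E'$ be the smallest field over which the radical of $G$ splits and the derived group becomes an inner form. Then $Q_S(G)$ is finite if the valuations in $S$ that split completely in $E'$ have positive Dirichlet density. If $S$ contains, up to density zero, a suitable generalized arithmetic progression defined by an extension of degree $n$, then $|Q_S(G)|$ divides a constant depending on $n$, on the rank $\ell$ of $G$, and on the number of real valuations. This constant grows at least doubly exponentially in $\ell$, and \cite[Remark 5.2]{RT} asks for the optimal one in the case of tori.

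The formulation in terms of density is due to Cao and Wang \cite{CW}. Using the work of Demarche \cite{Dem}, they proved, over number fields and for infinite $S$ containing the archimedean valuations, that $Q_S(G)$ is finite exactly when the part of the algebraic Brauer group of $G$ that is locally trivial on $S$ is finite. They deduced finiteness when $S$ has enough split valuations, and also estimated the index. Rapinchuk \cite[\S 4]{R} replaced density by upper density for tori. Over function fields, the Brauer--Manin obstruction to strong approximation was studied in \cite{DH}.

The density conditions in these papers are not necessary: a group can have almost strong approximation with respect to a progression containing no split valuation at all. To state the correct condition we need some notation.

\begin{definition}
The \emph{upper density} of a set $\cP \subset V^K$ is
$$
\ud_K(\cP) = \limsup_{s \to 1+} \Big( \sum_{v \in \cP \cap V^K_f} (\mathrm{N}v)^{-s} \Big) \Big/ \log \frac{1}{s-1}.
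$$
For a finite Galois extension $F/K$ and a conjugacy class $\cC \subset \Gal(F/K)$, the \emph{generalized arithmetic progression} $\cP(F/K,\cC)$ consists of the nonarchimedean valuations unramified in $F$ with Frobenius class $\cC$. If $\sigma \in \Gal(F/K)$ has conjugacy class $[\sigma]$, we put
$$
\delta_S(\sigma) = \frac{\ud_K\big(S \cap \cP(F/K,[\sigma])\big)}{|[\sigma]|}.
$$
By Chebotarev's theorem, $0 \leq \delta_S(\sigma) \leq 1/[F:K]$.
\end{definition}

Let $M = \pi_1(G)$ be the algebraic fundamental group \cite{Bor}, that is, the cocharacter group of a maximal $K$-torus modulo the span of the coroots. It is a Galois module generated by $\ell$ elements as an abelian group. Let $E/K$ be the smallest Galois extension over which the action on $M$ is trivial; thus $E \subset E'$. Put
$$
\Gamma = \Gal(E/K), \qquad \Sigma(S) = \{\sigma \in \Gamma : \delta_S(\sigma) > 0\}.
$$

\begin{thm}\label{T:A}
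Let $G$ be a connected reductive group over a global field $K$, and let $S \subset V^K$ have positive upper density. The following are equivalent:
\begin{enumerate}
\item[(i)] $M = \sum_{\sigma \in \Sigma(S)} M^{\sigma}$;
\item[(ii)] $G$ has almost strong approximation with respect to $S \setminus \cP_0$ for every set $\cP_0$ of density zero.
\end{enumerate}
Suppose moreover that each set $S \cap \cP(E/K,\cC)$ is either finite or of positive upper density, as happens when $S$ differs by a finite set from a finite union of generalized arithmetic progressions. Then $G$ has almost strong approximation with respect to $S$ if and only if {\rm (i)} holds.
\end{thm}

The hypothesis of \cite{RT} implies $1 \in \Sigma(S)$, in which case (i) is trivially true. The set $\cP_0$ cannot be left out of (ii), see Remark \ref{R:zero}. When $S$ contains a progression satisfying (i), Theorem \ref{T:exact} identifies $Q_S(G)$ with a subquotient of $H_1(\cG,M)$ for an explicit finite Galois group $\cG$.

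Our second result bounds the index in terms of density.

\begin{thm}\label{T:B}
Let $G$ and $S$ be as in Theorem \ref{T:A}. If $m_1,\dots,m_r$ generate the abelian group $M$ and $m_i$ is fixed by $\sigma_i \in \Sigma(S)$, then
$$
|Q_S(G)| \leq \prod_{i=1}^r \left\lfloor \delta_S(\sigma_i)^{-1} \right\rfloor .
$$
In particular, if $G$ has rank $\ell$ and $\ud_K(S \cap \Spl(E/K)) \geq \delta > 0$, then
$$
|Q_S(G)| \leq \lfloor 1/\delta \rfloor^{\ell}.
$$
The last bound is attained for every $\ell$ and every $\delta \in (0,1]$.
\end{thm}

We now describe the optimal constant. For a finite group $\Delta$ and a finitely generated $\Delta$-module $A$, let $B(\Delta,A)$ be the quotient of $H_1(\Delta,A)$ by the images of the groups $H_1(\langle g \rangle,A)$, $g \in \Delta$. For a finite subgroup $\Delta \subset \GL_{\ell}(\Z)$, let $\rho_p(\Delta)$ be the dimension of the space of coinvariants $(\F_p^{\ell})_{\Delta}$. Put
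\begin{equation}\label{E:C}
C(\ell,n) = \lcm_{\Delta} \Big( |B(\Delta,\Z^{\ell})| \cdot \prod_{p \mid n} p^{\,\ord_p(n)\rho_p(\Delta)} \Big), \qquad c(\ell) = C(\ell,1),
\end{equation}
where $\Delta$ runs over the finitely many conjugacy classes of finite subgroups of $\GL_{\ell}(\Z)$.

\begin{thm}\label{T:C}
Let $G$ be a connected reductive group of rank $\ell \geq 1$ over a global field $K$. Let $S \supset \cP(L/K,\cC) \setminus \cP_0$, where $[L:K] = n$ and $\cP_0$ has density zero, and assume that
\begin{equation}\label{E:split}
\sigma|(E \cap L) = \mathrm{id} \quad \text{for some } \sigma \in \cC.
\end{equation}
Then:
\begin{enumerate}
\item[(a)] $|Q_S(G)|$ divides $C(\ell,n)$.
\item[(b)] $C(\ell,n)$ is the least common multiple of the orders $|Q_S(G)|$ that occur, even if one allows only tori over number fields and sets $S$ containing $V^K_{\infty}$.
\item[(c)] $C(\ell,n)$ is a multiple of $\lcm(n^{\ell},c(\ell))$ and a divisor of $n^{\ell-1}\lcm(n,c(\ell))$, and
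$$
2^{\lfloor \ell/5 \rfloor^2 - \ell} \leq c(\ell) \leq 2^{4\ell^2}.
$$
In particular $C(\ell,n) = n^{\ell}$ whenever $c(\ell)$ divides $n$.
\end{enumerate}
\end{thm}

So the optimal constant is the same for reductive groups as for tori, and it does not depend on the number of real valuations. For a torus with splitting group $\Delta$ and cocharacter lattice $A$, the group $B(\Delta,A)$ is dual to the classical invariant $H^1(K,\mathrm{Pic}\,\overline{X})$ of a smooth compactification $X$, cf. \cite[\S 9]{CTS}. The known values of this invariant (Voskresenskii, Kunyavskii, and Hoshi--Kanai--Yamasaki; see \cite[\S 1]{HKY}) give $c(1)=c(2)=1$, $c(3)=2$ and $c(4)=c(5)=4$. Hence $C(\ell,n) = n^{\ell}$ for $\ell \leq 2$, and $C(3,n) = n^2\lcm(n,2)$. For general $\ell$, formula (\ref{E:C}) is a finite computation, and we do not have a closed form. If (\ref{E:split}) fails but the progression satisfies (i), then $|Q_S(G)|$ divides $[EL:K]^{\ell}$. We do not claim that this is optimal, but we show that $C(\ell,n)$ is no longer a valid constant.

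The proofs use several ideas from earlier work. We pass to a cover with simply connected derived group and apply the Nakayama--Tate theorem, as in \cite{RT}. The use of $\pi_1(G)$ to measure a defect of approximation has a precedent in \cite{BCT}, which treats weak approximation. Bounding a group of idele class characters by the inverse of a density is the key step in \cite{CW} and \cite[\S 3]{RT}. What we add is to treat one fixed cocharacter at a time, over the fixed field of the corresponding Frobenius element, and to count all Hecke characters. The first change leads to the criterion, and the second removes the archimedean valuations.

Section \ref{S:ex} contains examples. In \S\ref{S:red} we express $Q_S(G)$ through a torus, and \S\ref{S:hom} collects the facts on group homology that we need. Theorems \ref{T:A} and \ref{T:B} are proved in \S\ref{S:AB}, except for the sharpness of the bound. That is proved in \S\ref{S:C}, together with Theorem \ref{T:C}. The counter-example concerning (\ref{E:split}) is in \S\ref{S:counter}.

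\vskip3pt

\textbf{Notations and conventions.} The sets of archimedean and nonarchimedean valuations are $V^K_{\infty}$ and $V^K_f$, and $\Spl(F/K)$ is the set of $v \in V^K_f$ that split completely in $F$. We write $\A_K$, $\I_K$ and $C_K$ for the adeles, ideles and idele classes. For a group $G$ over $K$, the subgroup $G_S \subset G(\A_K)$ consists of the adeles with trivial components outside $S$. Invariants and coinvariants of a $\Delta$-module $A$ are $A^{\Delta}$ and $A_{\Delta}$. A \emph{lattice} is a free abelian group of finite rank. The rank of $G$ is its absolute rank.

\section{Examples}\label{S:ex}

In the two examples below, $S$ is a generalized arithmetic progression, so condition (i) of Theorem \ref{T:A} is necessary and sufficient.

\begin{example}
Let $G$ be absolutely almost simple. Then $\Gamma$ is trivial, of order $2$ or $3$, or isomorphic to $S_3$. If $\Gamma = 1$, then (i) always holds. If $|\Gamma|$ is prime, then $M^{\sigma} = M^{\Gamma} \neq M$ for $\sigma \neq 1$, so (i) means $1 \in \Sigma(S)$. This covers the adjoint groups of type ${}^2\mathsf{A}_{m-1}$ for all $m \geq 3$; the counter-example of \cite[\S 7]{RT} is such a group with $m$ odd.

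The remaining case is that of adjoint groups of type ${}^6\mathsf{D}_4$, where $M = (\Z/2)^2$. Every vector is fixed by a transposition. Hence $G$ has almost strong approximation with respect to the valuations whose Frobenius is a transposition, although none of them splits in $E$.
\end{example}

\begin{example}
Let $F/K$ be a separable extension of degree $m \geq 3$ whose Galois closure $E$ has group $S_m$. Let $S = \cP(E/K,[\sigma])$, where $\sigma$ has $k$ cycles, of lengths $a_1,\dots,a_k$.

For $\mathrm{R}_{F/K}(\Gm)/\Gm$ we have $M = \Z^m/\Z(1,\dots,1)$, and $M^{\sigma}$ is spanned by the characteristic vectors of the cycles. The quotient of $M$ by the conjugates of $M^{\sigma}$ is $\Z/\gcd(a_1,\dots,a_k)$ if $k \geq 2$, and is $M$ if $k = 1$. So this torus has almost strong approximation if and only if $\gcd(a_1,\dots,a_k) = 1$.

For the norm torus $\mathrm{R}^{(1)}_{F/K}(\Gm)$, the module $M$ consists of the vectors in $\Z^m$ with sum zero. An element of $M^{\sigma}$ takes a value $x_i$ on the $i$th cycle, with $\sum a_ix_i = 0$. If $k=1$ then $M^{\sigma} = 0$. If $k=2$, the coordinates of any such vector are congruent to one another modulo $m/\gcd(a_1,a_2) > 1$, so (i) fails. If $k \geq 3$, the solutions $(x_i)$ form a direct summand of $\Z^k$ of rank at least $2$, so the differences $x_i - x_j$ have no common prime factor. Subtracting from a vector its image under a transposition gives $(x_i-x_j)(e_a - e_b)$, and (i) follows. So the norm torus has almost strong approximation if and only if $k \geq 3$.

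The two tori are isogenous, so the property is not an isogeny invariant even for tori.
\end{example}

\begin{remark}\label{R:zero}
Every torus $T$ over a number field has almost strong approximation with respect to some set of density zero. Indeed, $T(\A_{K,V^K_{\infty}})/\overline{T(K)}$ is compact and metrizable, so it has countably many characters. The bound of Theorem \ref{T:B} is uniform over cofinite sets $S$, so the characters that are trivial on $T(K_v)$ for almost all $v$ form a finite group. List the other characters as $\chi_1,\chi_2,\dots$, and choose $v_j$ with $\mathrm{N}v_j > 2^j$ and $\chi_j|T(K_{v_j}) \neq 1$. Then $Q_S(T)$ is finite whenever $S$ contains $V^K_{\infty}$ and all $v_j$. So density alone cannot decide the question for all $S$, and this is why $\cP_0$ appears in Theorem \ref{T:A}.
\end{remark}

\section{Reduction to a torus}\label{S:red}

We use four standard facts, in which $H$ is a semi-simple simply connected $K$-group.
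\begin{enumerate}
\item[(F1)] A smooth surjective homomorphism of connected linear $K$-groups with connected kernel is open on adelic points \cite[Theorem 4.5]{Con}.
\item[(F2)] If $S$ is infinite, then $H(K)H_S$ is dense in $H(\A_K)$. This is the strong approximation theorem (\cite[Theorem 7.12]{PlRa}, \cite{Mar}, \cite{Pr}), which applies because each simple factor of $H$ is isotropic at almost all $v$.
\item[(F3)] $H^1(K_v,H) = 1$ for $v \in V^K_f$, and $H^1(K,H) \to \prod_{v \in V^K_{\infty}} H^1(K_v,H)$ has trivial kernel (\cite[Theorems 6.4 and 6.6]{PlRa}, \cite{BT}, \cite{Har}).
\item[(F4)] For a $K$-torus $D$, the group $D(K)$ is dense in $\prod_{v \in V^K_{\infty}} D(K_v)$ \cite[Theorem 7.7]{PlRa}.
\end{enumerate}

The next lemma is the usual construction of a $z$-extension, cf. \cite[Lemma 6.3]{RT}. We need it in all characteristics and with control of the splitting field.

\begin{lemma}\label{L:cover}
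There is a central extension $1 \to Z \to \tG \to G \to 1$, where $Z$ is a power of $\mathrm{R}_{E/K}(\Gm)$ and $\tG$ is connected reductive with simply connected derived group $H$. The torus $D = \tG/H$ splits over $E$, and the cocharacter groups $Y_0 = X_*(Z)$ and $Y = X_*(D)$ fit into an exact sequence of $\Gamma$-modules
\begin{equation}\label{E:Y}
0 \to Y_0 \to Y \to M \to 0.
\end{equation}
\end{lemma}

\begin{proof}
Let $R$ be the radical of $G$ and $H$ the simply connected cover of its derived group. Let $\Phi$ be the scheme-theoretic kernel of the central isogeny $H \times R \to G$. Choose a maximal $K$-torus $T$ of $G$, with preimage $T_H$ in $H$. Then $X_*(T_H)$ is the span of the coroots, and $\Phi$ is the kernel of the isogeny $T_H \times R \to T$. So the character group of $\Phi$ is dual to $M/X_*(R)$, and it is a $\Gamma$-module. Writing it as a quotient of a free $\Z[\Gamma]$-module gives a closed embedding $\iota \colon \Phi \to Z$ with $Z$ as stated.

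Put $\tG = (Z \times H \times R)/\Phi$, with $\Phi$ embedded by $x \mapsto (\iota(x)^{-1},x)$. This is an extension of $G$ by $Z$, and $H$ embeds in it as the derived group. If $\widetilde{T} \subset \tG$ is the preimage of $T$, then $X_*(\widetilde{T})/X_*(T_H) = Y$ and $X_*(\widetilde{T})/Y_0 = X_*(T)$. Since $Z \cap H$ is finite, this gives (\ref{E:Y}). Finally, $Y \otimes \Q \simeq (Y_0 \oplus M) \otimes \Q$ as Galois modules, so $E$ splits $D$.
\end{proof}

Fix such an extension, and let $\pi \colon \tG \to D$ be the quotient map. Put
$$
J_S = D(K) \cdot \pi(Z(\A_K)) \cdot \pi(\tG_S) \subset D(\A_K).
$$

\begin{prop}\label{P:red}
If $S$ is infinite, then $\overline{G(K)}^{(S)}$ is normal in $G(\A_{K,S})$, and $Q_S(G) \simeq D(\A_K)/\overline{J_S}$.
\end{prop}

\begin{proof}
By Hilbert's Theorem 90, $\tG(k) \to G(k)$ is onto for every field $k \supset K$. By (F1), the image of $\tG(\A_K)$ in $G(\A_K)$ is an open subgroup. It contains every $G(K_v)$, so it is the whole group. Thus $\tG(\A_K) \to G(\A_{K,S})$ is an open surjection, and the preimage of $\overline{G(K)}^{(S)}$ is the closure $\Omega$ of $\tG(K)Z(\A_K)\tG_S$. By (F2), $\Omega$ contains $H(\A_K)$. Hence $\Omega$ is normal, and (F1) applied to $\pi$ gives
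$$
Q_S(G) \simeq D^+/\overline{J^+}, \qquad \text{where} \quad D^+ = \pi(\tG(\A_K)), \quad J^+ = \pi\big(\tG(K)Z(\A_K)\tG_S\big).
$$
The subgroup $D^+ \subset D(\A_K)$ is open, and by (F3) it contains $D(K_v)$ for all $v \in V^K_f$. So (F4) gives $D(\A_K) = D(K)D^+$. The Hasse principle in (F3) gives $D(K) \cap D^+ = \pi(\tG(K))$, whence $J_S \cap D^+ = J^+$. As $D^+$ is open and closed, $\overline{J_S} \cap D^+ = \overline{J^+}$. The assertion follows.
\end{proof}

Now let $F/K$ be a finite Galois extension containing $E$, with group $\cG$. For $v \in V^K$, let $\cG_w$ be the decomposition group of an extension $w$ of $v$. The image of $H_1(\cG_w,M)$ in $H_1(\cG,M)$ does not depend on $w$.

\begin{prop}\label{P:NT}
There is a homomorphism $\theta \colon D(\A_K) \to H_1(\cG,M)$ whose kernel is the open subgroup $D(K) \cdot \pi(Z(\A_K)) \cdot N_{F/K}(D(\A_F))$, and such that $\theta(D(K_v))$ is the image of $H_1(\cG_w,M)$ for every $v$.
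\end{prop}

\begin{proof}
By the Nakayama--Tate theorem \cite{Tate}, cup product with the fundamental classes gives isomorphisms, functorial in the lattice $Y$,
$$
H_1(\cG,Y) \simeq \hat{H}^0(\cG,Y \otimes C_F), \qquad H_1(\cG_w,Y) \simeq \hat{H}^0(\cG_w,Y \otimes F_w^{\times}).
$$
Under them the natural local-to-global map is corestriction, because the local fundamental class maps to the restriction of the global one. Since $D(\A_K) = (Y \otimes \I_F)^{\cG}$, we obtain a map $\theta_D \colon D(\A_K) \to H_1(\cG,Y)$ that sends $D(K_v)$ onto the image of $H_1(\cG_w,Y)$. By the cohomology sequence of
$$
0 \to Y \otimes F^{\times} \to Y \otimes \I_F \to Y \otimes C_F \to 0,
$$
its kernel is $D(K)N_{F/K}(D(\A_F))$. This subgroup is open by (F1), because the kernel of the norm map $\mathrm{R}_{F/K}(D) \to D$ is a torus. The same construction for $Z$ gives a map $\theta_Z \colon Z(\A_K) \to H_1(\cG,Y_0)$, which is onto because $H^1(\cG,Z(F)) = 1$.

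For every subgroup $\mathcal{H} \subset \cG$, the group $(Y_0)_{\mathcal{H}}$ is torsion-free, since $Y_0$ is a permutation module. So (\ref{E:Y}) gives an exact sequence
$$
H_1(\mathcal{H},Y_0) \to H_1(\mathcal{H},Y) \to H_1(\mathcal{H},M) \to 0.
$$
Using it for $\mathcal{H} = \cG$ and $\mathcal{H} = \cG_w$, we see that the composite of $\theta_D$ with $H_1(\cG,Y) \to H_1(\cG,M)$ has the required properties.
\end{proof}

Put
$$
\Lambda_v = \theta(\pi(\tG(K_v))), \qquad \Lambda_S = \sum_{v \in S} \Lambda_v, \qquad \Lambda = \sum_{v \in V^K} \Lambda_v.
$$
If $v$ is nonarchimedean or $G$ is a torus, then $\Lambda_v$ is the image of $H_1(\cG_w,M)$. In general it is a subgroup of that image. Archimedean decomposition groups are cyclic, so they also occur at nonarchimedean valuations. As $\ker\theta$ is open, it follows that $\theta(D(\A_K)) = \Lambda$ and $\theta(\overline{J_S}) = \Lambda_S$. So for infinite $S$, Propositions \ref{P:red} and \ref{P:NT} give an exact sequence
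\begin{equation}\label{E:main}
D(\A_F) \xrightarrow{\ N_{F/K}\ } Q_S(G) \longrightarrow \Lambda/\Lambda_S \longrightarrow 0.
\end{equation}

\section{Some homological computations}\label{S:hom}

In this section $\Delta$ is a finite group and $A$ is a finitely generated $\Delta$-module; for the general facts used, see \cite{Br}. We have $H_1(\Delta,A) = \ker(I_{\Delta} \otimes_{\Delta} A \to A)$, where $I_{\Delta}$ is the augmentation ideal. If $g \in \Delta$ fixes $a \in A$, we write $[g,a]$ for the element $(g-1) \otimes a$ and call it a \emph{symbol}. Symbols are functorial in the pair $(\Delta,A)$, and
\begin{equation}\label{E:symb}
[gh,a] = [g,a] + [h,a] \quad \text{if $g$ and $h$ both fix $a$.}
\end{equation}
The image of $H_1(\langle g \rangle,A)$ consists of the symbols $[g,a]$, so $B(\Delta,A)$ is the quotient of $H_1(\Delta,A)$ by all symbols. If $\Delta$ acts trivially, then $H_1(\Delta,A) = \Delta^{\mathrm{ab}} \otimes A$ is generated by symbols. For a normal subgroup $\cN \subset \Delta$ there is an exact sequence
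\begin{equation}\label{E:HS}
H_1(\cN,A)_{\Delta} \to H_1(\Delta,A) \to H_1(\Delta/\cN,A_{\cN}) \to 0.
\end{equation}
If $P$ is a Sylow $p$-subgroup of $\Delta$, then $H_1(P,A)$ maps onto the $p$-primary part of $H_1(\Delta,A)$. Hence $B(P,A)$ maps onto the $p$-primary part of $B(\Delta,A)$.

\begin{lemma}\label{L:H1}
{\rm (a)} For every prime $p$ we have $\ord_p|H_1(\Delta,A)| \leq \ord_p|\Delta| \cdot \dim_{\F_p} A/pA$. In particular, if $A$ is generated by $r$ elements as an abelian group, then $|H_1(\Delta,A)|$ divides $|\Delta|^r$.

{\rm (b)} If $P$ is a $p$-group and $A$ is a $P$-lattice of rank $d$ with $A^P = 0$, then $|H_1(P,A)| \leq |P|^{d/(p-1)}$.
\end{lemma}

\begin{proof}
For a $p$-group $P$, let $s(A)$ be the maximum of $\dim (A'/pA')_P$ over all submodules $A' \subset A$. We claim that
\begin{equation}\label{E:s}
|H_1(P,A)| \leq |P|^{s(A)}.
\end{equation}
Let $\cN$ be a central subgroup of order $p$. As a $P$-module, $H_1(\cN,A)$ is a quotient of $A^{\cN}/pA^{\cN}$, so $|H_1(\cN,A)_P| \leq p^{s(A)}$. Also $s(A_{\cN}) \leq s(A)$. Thus (\ref{E:s}) follows from (\ref{E:HS}) by induction on $|P|$.

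For every subgroup $A' \subset A$ we have $\dim A'/pA' \leq \dim A/pA$. So (\ref{E:s}) for a Sylow subgroup of $\Delta$ gives (a).

Submodules inherit the hypothesis of (b), so for (b) it is enough to show that $\dim (A/pA)_P \leq d/(p-1)$. The left side is subadditive in short exact sequences. We may therefore assume that $A \otimes \Q$ is irreducible and nontrivial. Let $z$ be a central element of order $p$ in the image of $P$ in $\GL(A)$. By irreducibility $z$ has no nonzero fixed vector. It thus makes $A$ a torsion-free $\Z[\zeta_p]$-module of rank $d/(p-1)$, and $|A/(z-1)A| = p^{d/(p-1)}$.
\end{proof}

The following lemma is the reason why reductive groups need no larger constant than tori.

\begin{lemma}\label{L:weyl}
Let $X$ be the cocharacter group of a maximal $K$-torus of $G$, and $W$ the Weyl group. Let $L/K$ be a finite Galois extension, and put $\cN = \Gal(EL/L)$. Let $\Delta \subset \GL(X)$ be the finite group generated by $W$ and the image of the absolute Galois group of $L$. Then there are surjections $X_{\Delta} \to M_{\cN}$ and $B(\Delta,X) \to B(\cN,M)$.
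\end{lemma}

\begin{proof}
The subgroup $W$ is normal in $\Delta$ and acts trivially on $M$, and the image of $\Delta$ in $\mathrm{Aut}(M)$ is $\cN$. This gives the first surjection.

Next we show that $X_W \to M$ splits as a map of $\Delta$-modules. The group $X_W$ is the quotient of $X$ by the subgroups $\langle \alpha,X \rangle\alpha^{\vee}$, where $\alpha$ runs over the roots. Each $\langle \alpha,X \rangle$ is $\Z$ or $2\Z$; call $\alpha$ \emph{even} in the second case. The kernel of $X_W \to M$ is generated by the classes of $\beta^{\vee}$ with $\beta$ even. Each such class is killed by $2$ and depends only on the $W$-orbit of $\beta$. If $\alpha \neq \pm\beta$ are even, then $\langle \alpha,\beta^{\vee} \rangle\langle \beta,\alpha^{\vee} \rangle$ lies in $\{0,1,2,3\}$ and is divisible by $4$, so $\langle \alpha,\beta^{\vee} \rangle = 0$. Let $\mathfrak{O}$ be the set of $W$-orbits of even roots, and define
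$$
\eta \colon X_W \to \F_2^{\mathfrak{O}}, \qquad \eta(x)_O = \sum_{\alpha \in O/\pm} \tfrac12 \langle \alpha,x \rangle \bmod 2.
$$
This map is $\Delta$-equivariant, and it sends $\beta^{\vee}$, for $\beta$ even, to the basis vector indexed by the orbit of $\beta$. So it maps the kernel of $X_W \to M$ isomorphically onto $\F_2^{\mathfrak{O}}$, which gives the splitting.

Consequently all three maps in
$$
H_1(\Delta,X) \to H_1(\Delta/W,X_W) \to H_1(\Delta/W,M) \to H_1(\cN,M)
$$
are onto, the first and the last by (\ref{E:HS}). The composite takes symbols to symbols, and the lemma follows.
\end{proof}

\section{The proof of Theorems \ref{T:A} and \ref{T:B}}\label{S:AB}

\subsection{The contribution of norms.} By a Hecke character of a global field $k$ we mean a continuous unitary character of $C_k$, possibly of infinite order. If $\phi$ is unramified at $u \in V^k_f$, we write $\phi(u)$ for its value on a uniformizer at $u$.

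\begin{lemma}\label{L:Hecke}
Let $\phi_1,\dots,\phi_t$ be distinct Hecke characters of $k$, and let $U \subset V^k_f$. Suppose that each $\phi_i$ is unramified on $U$ and that $\phi_i(u) = c_i$ does not depend on $u \in U$. Then $t \cdot \ud_k(U) \leq 1$.
\end{lemma}

\begin{proof}
For $\phi \neq 1$, the function $L(s,\phi)$ is holomorphic and nonzero at $s=1$, so $\sum_u \phi(u)(\mathrm{N}u)^{-s}$ stays bounded as $s \to 1+$ \cite[Ch. XIII, \S 12]{Weil}. Summing over the $u$ at which all $\phi_i$ are unramified, we get
$$
t^2 \sum_{u \in U} (\mathrm{N}u)^{-s} \leq \sum_u \Big| \sum_{i=1}^t \bar{c}_i \phi_i(u) \Big|^2 (\mathrm{N}u)^{-s} = t \log\frac{1}{s-1} + O(1). \qedhere
$$
\end{proof}

\begin{prop}\label{P:norm}
Let $S$ be infinite, and let $F/K$ be a finite Galois extension containing $E$, with group $\cG$. Let $m_1,\dots,m_r$ generate the abelian group $M$, where $m_i$ is fixed by $\sigma_i \in \cG$ and $\delta_S(\sigma_i) > 0$. Then the kernel of $Q_S(G) \to \Lambda/\Lambda_S$ has order at most
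$$
\prod_{i=1}^r \left\lfloor \frac{1}{|\cG|\,\delta_S(\sigma_i)} \right\rfloor.
$$
\end{prop}

\begin{proof}
Since $Y_0$ is a permutation module, $H^1(\langle \sigma_i \rangle,Y_0) = 0$. So $m_i$ lifts to an element $y_i \in Y$ fixed by $\sigma_i$. The group $D(\A_F) = Y \otimes \I_F$ is generated by the image of $Z(\A_F)$ and the subgroups $y_i(\I_F)$, and the norms from $Z(\A_F)$ lie in $J_S$. In view of (\ref{E:main}), it is enough to prove the following. \emph{If $y \in Y$ is fixed by $\sigma \in \cG$ and $\delta_S(\sigma) > 0$, then the image $I$ of $N_{F/K}(y(\I_F))$ in $Q_S(G)$ has order at most $1/(|\cG|\delta_S(\sigma))$.}

Let $f$ be the order of $\sigma$ and $k$ its fixed field in $F$. The cocharacter $y$ is defined over $k$. So $x \mapsto N_{k/K}(y(x))$ is a $K$-morphism $\mathrm{R}_{k/K}(\Gm) \to D$, and it induces a continuous homomorphism $\varphi \colon \I_k \to Q_S(G)$ with $I = \varphi(N_{F/k}\I_F)$. The map $\varphi$ kills $k^{\times}$. It also kills $k_u^{\times}$ for every $u$ above a nonarchimedean $v \in S$, because $D(K_v) = \pi(\tG(K_v)) \subset J_S$ by (F3).

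Let $v \in S \cap \cP(F/K,[\sigma])$. Exactly $|\cG|/(f|[\sigma]|)$ extensions of $v$ to $F$ have Frobenius equal to $\sigma$. Their restrictions $u$ to $k$ are distinct, satisfy $\mathrm{N}u = \mathrm{N}v$, and have Frobenius $\sigma$ in $F/k$. Let $U$ be the set of all $u$ obtained in this way as $v$ varies. Then
$$
\ud_k(U) = |\cG|\,\delta_S(\sigma)/f.
$$

Let $\chi_1,\dots,\chi_t$ be continuous characters of $Q_S(G)$ with distinct restrictions to $I$. Let $\psi$ run over the $f$ characters of $\Gal(F/k)$, regarded as Hecke characters of $k$ trivial on $N_{F/k}\I_F$. The $tf$ Hecke characters $(\chi_j \circ \varphi)\psi$ are distinct. Each is unramified on $U$ and takes there the constant value $\psi(\sigma)$. By Lemma \ref{L:Hecke}, $t \leq 1/(|\cG|\delta_S(\sigma))$. The characters of the locally compact abelian group $Q_S(G)$ separate points. So $I$ embeds in the dual of a finite group of order at most $1/(|\cG|\delta_S(\sigma))$, as required.
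\end{proof}

\subsection{Finiteness and the structure of the quotient.} Apply Proposition \ref{P:norm} with $F = E$. By Lemma \ref{L:H1}(a) we have $|\Lambda/\Lambda_S| \leq |H_1(\Gamma,M)| \leq |\Gamma|^r$. Therefore
$$
|Q_S(G)| \leq \prod_{i=1}^r |\Gamma| \left\lfloor \frac{1}{|\Gamma|\,\delta_S(\sigma_i)} \right\rfloor \leq \prod_{i=1}^r \left\lfloor \frac{1}{\delta_S(\sigma_i)} \right\rfloor.
$$
This is the first inequality of Theorem \ref{T:B}. The second is the case where $r = \ell$ and all $\sigma_i = 1$. Generators $m_i$ of the required kind exist when (i) holds, and $\Sigma(S \setminus \cP_0) = \Sigma(S)$ if $\cP_0$ has density zero. This proves the implication (i) $\Rightarrow$ (ii) of Theorem \ref{T:A}.

For progressions we get the quotient itself.

\begin{thm}\label{T:exact}
Let $S \supset \cP(L/K,\cC) \setminus \cP_0$, where $\cP_0$ has density zero, and put $F = EL$ and $\cG = \Gal(F/K)$. Assume that $M$ is the sum of the subgroups $M^g$ over all $g \in \cG$ with $g|L \in \cC$. Then
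$$
Q_S(G) \simeq \sum_{v \in V^K} \Lambda_v \Big/ \sum_{v \in S} \Lambda_v,
$$
where $\Lambda_v \subset H_1(\cG,M)$ are the subgroups defined in \S\ref{S:red}. In particular, $|Q_S(G)|$ divides $[EL:K]^{\ell}$.
\end{thm}

\begin{proof}
If $g|L \in \cC$, then $\cP(F/K,[g]) \subset \cP(L/K,\cC)$, so $\delta_S(g) = 1/|\cG|$. Hence the kernel in Proposition \ref{P:norm} is trivial. The last assertion follows from Lemma \ref{L:H1}(a).
\end{proof}

\subsection{Necessity.} The next argument generalizes the examples of \cite[\S 2]{RT}.

\begin{prop}\label{P:nec}
Let $S$ be infinite, and let $\Sigma'$ be the set of $\sigma \in \Gamma$ for which $S \cap \cP(E/K,[\sigma])$ is infinite. If $M' := \sum_{\sigma \in \Sigma'} M^{\sigma}$ is different from $M$, then $Q_S(G)$ is infinite.
\end{prop}

\begin{proof}
Choose a prime $p$ such that $\overline{M} = M/(M' + pM)$ is nonzero. Let $V$ be a nonempty finite set containing $V^K_{\infty}$, the valuations ramified in $E$, and all $v \in S$ whose Frobenius class is not in $\Sigma'$. Put $S' = S \cup V$ and
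$$
J = D(K) \cdot \pi(Z(\A_{K,S'})) \subset D(\A_{K,S'}).
$$
By Proposition \ref{P:red}, it is enough to show that $\overline{J}$ has infinite index in $D(\A_{K,S'})$.

Let $w$ run over the valuations of $E$ that do not lie above $S'$. The surjection $Y \to \overline{M}$ induces a continuous homomorphism
$$
\lambda \colon D(\A_{K,S'}) \to \prod_w \overline{M} \otimes E_w^{\times}.
$$
Its target is a product of copies of the groups $E_w^{\times}/E_w^{\times p}$, so it is Hausdorff. The map $\lambda$ kills $\pi(Z(\A_{K,S'}))$. Let $\mathbb{U} \subset D(\A_{K,S'})$ be the open subgroup of elements whose $w$-components all lie in $Y \otimes \cO_w^{\times}$.

We claim that $\lambda(\mathbb{U} \cap J)$ is finite. Let $t\pi(z) \in \mathbb{U}$, with $t \in D(K) = (Y \otimes E^{\times})^{\Gamma}$ and $z \in Z(\A_{K,S'})$. For a nonarchimedean valuation $w$ of $E$, consider $w(t) \in Y$. If $w$ does not lie above $S'$, then $w(t) \in Y_0$. If $w$ lies above $S \setminus V$, then $w(t)$ is fixed by the Frobenius of $w$, which belongs to $\Sigma'$. In both cases $w(t)$ maps to zero in $\overline{M}$. So the image of $t$ in $\overline{M} \otimes E^{\times}$ lies in $\overline{M} \otimes \mathcal{E}$, where
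$$
\mathcal{E} = \{ x \in E^{\times}/E^{\times p} : p \mid w(x) \text{ for all $w$ not above } V \}.
$$
The group $\mathcal{E}$ is finite, by the unit theorem and the finiteness of the class group. This proves the claim. Since $\mathbb{U}$ is open, $\mathbb{U} \cap \overline{J}$ is the closure of $\mathbb{U} \cap J$, so $\lambda(\mathbb{U} \cap \overline{J})$ is finite too.

On the other hand, $1 \notin \Sigma'$, so only finitely many valuations in $S'$ split completely in $E$. Hence there are infinitely many $v \in \Spl(E/K) \setminus S'$ with $\cO_v^{\times} \neq \cO_v^{\times p}$. Indeed, in characteristic $p$ the last condition always holds, and otherwise we take $v$ split in $E(\mu_p)$. For each such $v$, the $v$-component of $\mathbb{U}$ is $Y \otimes \cO_v^{\times}$, and its image under $\lambda$ is $\overline{M} \otimes \cO_v^{\times} \neq 0$. So $\lambda(\mathbb{U})$ is infinite, and $\mathbb{U} \cap \overline{J}$ has infinite index in $\mathbb{U}$.
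\end{proof}

We can now finish the proof of Theorem \ref{T:A}. Suppose that (i) fails. Let $\cP_0$ be the union of the sets $S \cap \cP(E/K,[\sigma])$ over $\sigma \notin \Sigma(S)$. It has density zero, and Proposition \ref{P:nec} applies to $S \setminus \cP_0$. So (ii) fails. Under the additional hypothesis of the theorem we have $\Sigma' = \Sigma(S)$, so Proposition \ref{P:nec} applies to $S$ itself. \hfill $\Box$

\section{The proof of Theorem \ref{T:C}}\label{S:C}

\subsection{Proof of (a).} Put $\cG = \Gal(EL/K)$ and $\cN = \Gal(EL/L)$, so that $[\cG:\cN] = n$. By (\ref{E:split}) there is $s \in \cG$ with $s|E = \mathrm{id}$ and $s|L \in \cC$. As $M^s = M$, Theorem \ref{T:exact} applies, and $|Q_S(G)|$ divides the index of $\Lambda_S$ in $H_1(\cG,M)$.

By Chebotarev's theorem, every $g \in s\cN$ is a Frobenius element at some $v \in S$ unramified in $EL$. So $\Lambda_S$ contains all symbols $[g,m]$ with $g \in s\cN$. If $h \in \cN$ fixes $m \in M$, then (\ref{E:symb}) gives
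$$
[h,m] = [sh,m] - [s,m] \in \Lambda_S.
$$
Thus $H_1(\cN,M) \to H_1(\cG,M)/\Lambda_S$ factors through $B(\cN,M)$. By (\ref{E:HS}), $|Q_S(G)|$ divides
$$
|B(\cN,M)| \cdot |H_1(\cG/\cN,M_{\cN})|.
$$
Let $\Delta \subset \GL(X) \simeq \GL_{\ell}(\Z)$ be as in Lemma \ref{L:weyl}. By that lemma, the first factor divides $|B(\Delta,\Z^{\ell})|$, and $\dim M_{\cN}/pM_{\cN} \leq \rho_p(\Delta)$. By Lemma \ref{L:H1}(a), the second factor therefore divides $\prod_p p^{\ord_p(n)\rho_p(\Delta)}$. This proves (a).

\subsection{Proof of (b).} Replacing $\Delta$ by a Sylow $p$-subgroup decreases neither $\ord_p|B(\Delta,\Z^{\ell})|$ nor $\rho_p(\Delta)$. Hence
\begin{equation}\label{E:Cp}
\ord_p C(\ell,n) = \max_P \big( \ord_p|B(P,\Z^{\ell})| + \ord_p(n)\rho_p(P) \big),
\end{equation}
where $P$ runs over the finite $p$-subgroups of $\GL_{\ell}(\Z)$. So it is enough to show that for every such $P$, the term of (\ref{E:C}) with $\Delta = P$ is the order of some $Q_S(T)$.

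We first find a Galois extension of number fields $E/K$ with group $P$ in which $P$ is a decomposition group. The wild inertia subgroup of the absolute Galois group of $\Q_p$ is a free pro-$p$ group of infinite rank \cite[(7.5.1)]{NSW}. So $P$ is a Galois group over the maximal tamely ramified extension of $\Q_p$. Hence $P = \Gal(k'/k)$ for some finite extensions $k \subset k'$ of $\Q_p$. By Krasner's lemma, $k' = \Q_p(\alpha)$ with $\alpha$ algebraic over $\Q$. Let $E \subset k'$ be the number field generated by the $P$-orbit of $\alpha$. Then $P$ acts faithfully on $E$ and preserves the valuation induced from $k'$, so we can take $K = E^P$. Let $T$ be the $K$-torus with cocharacter group $X = \Z^{\ell}$, on which $\Gal(E/K) = P$ acts in the given way.

Put $\Pi = \prod_q (\Z/q)^{\ord_q(n)}$, the product being over all primes $q$. Let $L_0$ be a totally real abelian extension of $\Q$ with group $\Pi$, ramified only at primes that are unramified in $E$. One can take a compositum of subfields of cyclotomic fields of suitable prime conductors congruent to $1$ modulo $2n$. Then $L_0 \cap E = \Q$. So $L = KL_0$ has degree $n$ over $K$, and $\cG = \Gal(EL/K) = P \times \Pi$. Let $S$ consist of $V^K_{\infty}$ and the valuations in $\Spl(L/K)$ that are unramified in $E$. The hypotheses of Theorem \ref{T:C} hold with $\cC = \{1\}$, and $Q_S(T) \simeq \Lambda/\Lambda_S$ by Theorem \ref{T:exact}.

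We claim that $\Lambda = H_1(\cG,X)$. By Chebotarev's theorem, $\Lambda$ contains all symbols. So it contains the image of $H_1(\Pi,X) = \Pi \otimes X$, which by (\ref{E:HS}) is the kernel of $H_1(\cG,X) \to H_1(P,X)$. Some decomposition group $\cG_w$ projects onto $P$, and then $H_1(\cG_w,X) \to H_1(P,X)$ is onto, again by (\ref{E:HS}). This proves the claim.

The decomposition groups at the valuations in $S$ are exactly the cyclic subgroups of $P \times 1$. So $\Lambda_S$ is generated by the symbols coming from $H_1(P,X)$. Finally, the sequence
$$
0 \to H_1(P,X) \to H_1(\cG,X) \to \Pi \otimes X_P \to 0
$$
is exact, the first map being injective because $P$ is a retract of $\cG$. Therefore
$$
|Q_S(T)| = |B(P,X)| \cdot |\Pi \otimes X_P| = |B(P,X)| \cdot \prod_{q \mid n} q^{\ord_q(n)\rho_q(P)},
$$
and (b) is proved.

For $P = 1$ we have $T = \Gm^{\ell}$, the set $S$ has density $1/n$, and $|Q_S(T)| = n^{\ell}$. Taking $n = \lfloor 1/\delta \rfloor$ shows that the bound of Theorem \ref{T:B} is attained. This completes the proof of that theorem.

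\subsection{Proof of (c).} It is clear from (\ref{E:C}) that $c(\ell)$ divides $C(\ell,n)$, and the term $\Delta = 1$ shows that $n^{\ell}$ does too. Put $X = \Z^{\ell}$. By (\ref{E:Cp}), the assertion that $C(\ell,n)$ divides $n^{\ell-1}\lcm(n,c(\ell))$ will follow once we show that
$$
\rho_p(P) = \ell \quad \text{implies} \quad B(P,X) = 0.
$$
If $\rho_p(P) = \ell$, then $P$ acts trivially on $X/pX$. For odd $p$, Minkowski's lemma gives $P = 1$. For $p = 2$, every $g \in P$ satisfies $g^2 \equiv 1 \bmod 4$, so $g^2 = 1$. The endomorphisms $(1-g)/2$ of $X$ are then commuting idempotents, and $X$ is a direct sum of $P$-lattices of rank one. Let $A$ be one of them, and let $\cN$ be the kernel of the action on $A$. Then $P/\cN$ is trivial or acts by $-1$, so $H_1(P/\cN,A) = 0$. By (\ref{E:HS}), $H_1(P,A)$ is a quotient of $\cN^{\mathrm{ab}} \otimes A$, so it is generated by symbols. Hence $B(P,X) = 0$.

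\vskip2pt

\emph{The upper bound for $c(\ell)$.} Let $P \subset \GL_{\ell}(\Z)$ be a finite $p$-group. The image of $H_1(P,X^P)$ in $H_1(P,X)$ is generated by symbols. So $|B(P,X)|$ divides $|H_1(P,X/X^P)|$, which is at most $|P|^{\ell/(p-1)}$ by Lemma \ref{L:H1}(b). By Minkowski's bound \cite[Lecture I]{Se},
$$
\ord_p|P| \leq \sum_{j \geq 0} \left\lfloor \frac{\ell}{p^j(p-1)} \right\rfloor \leq \frac{\ell p}{(p-1)^2}.
$$
So (\ref{E:Cp}) gives
$$
\log_2 c(\ell) \leq \ell^2 \sum_p \frac{p\log_2 p}{(p-1)^3}.
$$
The primes $2$, $3$, $5$ contribute less than $2.8$ to this sum. The others contribute at most $(7/6)^3\int_6^{\infty} x^{-2}\log_2 x\,dx < 1.1$. Hence $c(\ell) \leq 2^{4\ell^2}$.

\vskip2pt

\emph{The lower bound for $c(\ell)$.} Put $k = \lfloor \ell/5 \rfloor$; we may assume $k \geq 1$. There are linear maps $\alpha,\beta \colon \F_2^k \to \F_2^{\ell}$ such that the supports of $\alpha(a)$ and $\beta(b)$ meet whenever $a$ and $b$ are nonzero. Indeed, for random $\alpha,\beta$ this fails with probability at most
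$$
4^k(3/4)^{\ell} \leq (972/1024)^k < 1.
$$
(This is the standard probabilistic construction of intersecting codes, cf. \cite{Ran}.) Both maps are injective. Let $a \in P := \F_2^k$ act on $\Z^{\ell}$ by changing the signs of the coordinates in the support of $\alpha(a)$. This action is faithful and preserves the rank $\ell$ lattice
$$
A = \{ x \in \Z^{\ell} : x \bmod 2 \in \beta(\F_2^k) \}.
$$
The quotient $\overline{A} = A/2\Z^{\ell} \simeq \F_2^k$ is a trivial $P$-module, and we have an exact sequence
$$
H_1(P,A) \xrightarrow{\ \mu\ } P \otimes \overline{A} \longrightarrow (2\Z^{\ell})_P.
$$
The middle group is elementary abelian of order $2^{k^2}$, and the last group is generated by $\ell$ elements. So the image of $\mu$ has order at least $2^{k^2-\ell}$. If $a \neq 0$ fixes $x \in A$, then $x$ vanishes on the support of $\alpha(a)$, and so $x$ maps to zero in $\overline{A}$. Thus $\mu$ kills all symbols, and $c(\ell) \geq |B(P,A)| \geq 2^{k^2-\ell}$. This completes the proof of Theorem \ref{T:C}. \hfill $\Box$

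\section{A counter-example}\label{S:counter}

Condition (\ref{E:split}) is not needed for almost strong approximation, so one may ask whether $|Q_S(G)|$ divides $C(\ell,n)$ whenever it is finite. The answer is no.

\begin{prop}
There are a torus $T$ of dimension $6$ over $\Q$ and a progression $S = \cP(L/\Q,\cC) \setminus \cP_0$, with $[L:\Q] = 2$ and $\cP_0$ finite, such that $Q_S(T)$ is finite and its order does not divide $C(6,2)$.
\end{prop}

\begin{proof}
Let $E/\Q$ be a Galois extension with group $S_5$, and let $L$ be its quadratic subfield. Let $S$ be the set of primes that are inert in $L$ and unramified in $E$. Put $A = \Z^5/\Z(1,\dots,1)$, and let $T$ be the torus with cocharacter group $M = \bigwedge^2 A$. The lattice $M$ is generated by the images of the vectors $e_i \wedge e_j$, and each of them is fixed by a transposition. So Theorem \ref{T:exact} applies with $\cG = S_5$, and $Q_S(T) \simeq \Lambda/\Lambda_S$ is finite.

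In the exact sequences
$$
0 \to A \to {\textstyle\bigwedge^2}\Z^5 \to M \to 0 \qquad \text{and} \qquad 0 \to \Z \to \Z^5 \to A \to 0,
$$
the middle terms are free modules over a Sylow $5$-subgroup of $S_5$. Hence the $5$-primary part of $H_1(S_5,M) = \hat{H}^{-2}(S_5,M)$ is isomorphic to that of $\hat{H}^0(S_5,\Z)$, which is $\Z/5$. It lies in $\Lambda$, because the Sylow $5$-subgroup is cyclic and so is a decomposition group. No odd permutation in $S_5$ has order divisible by $5$, so $|\Lambda_S|$ is prime to $5$. Thus $5$ divides $|Q_S(T)|$.

By Minkowski's bound, every finite $5$-subgroup $P \subset \GL_6(\Z)$ has order at most $5$, so $B(P,\Z^6) = 0$. By (\ref{E:Cp}), $C(6,2)$ is prime to $5$.
\end{proof}

\end{document}
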